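\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\boldsymbol{\mu}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\fl}{\operatorname{fill}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Acyclicity of full groups]{Acyclicity of full groups of Cantor
minimal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37B05, Secondary 20J06, 37A20}

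\keywords{Cantor set, minimal homeomorphism, full group, group homology,
bounded cohomology}

\begin{abstract} Let $(X,\f)$ be a Cantor minimal system with finitely many
ergodic invariant measures. We prove that the full group $[\f]$ is acyclic,
i.e. its integral homology vanishes in all positive degrees. Moreover, every
$n$-cycle $z$ bounds a chain of norm at most $c_n\|z\|$, where $c_n$ depends
only on $n$. It follows that the real bounded cohomology of $[\f]$ vanishes as
well. These results hold for minimal actions of arbitrary countable amenable
groups with finitely many ergodic measures, and they fail for actions of
surface groups.
\end{abstract}

\maketitle

\section{Introduction}

Full groups turn orbit equivalence into algebra. Dye showed that an ergodic
measure-preserving action can be recovered, up to orbit equivalence, from the
abstract isomorphism type of its full group \cite{dye}. Giordano, Putnam, and
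Skau proved the same for the full group $[\f]$ of a minimal homeomorphism $\f$
of a Cantor set \cite{gps}. This makes it natural to ask what kind of group
$[\f]$ is. In ergodic theory, Fathi \cite{fathi} and Eigen \cite{eigen} proved
that the group of all measure-preserving transformations of $[0,1]$ and the full
group of an ergodic transformation are simple. In Cantor dynamics, Bezuglyi and
Medynets proved that the commutator subgroup $D([\f])$ is simple, determines
$\f$ up to orbit equivalence, and contains every element of $[\f]$ that has
clopen support and is minimal on it \cite{bm}. They left open whether $[\f]$
itself is simple, or, equivalently, whether $H_1([\f])=0$. Ibarluc\'ia and
Melleray later observed that $[\f]$ is topologically simple \cite{im}.

For many transformation groups, the vanishing of $H_1$ turned out to be the first
case of a much stronger property. A group is called {\it acyclic} if its
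integral homology is zero in every positive degree. Mather used an infinite
repetition argument, of the kind found in Anderson's paper \cite{anderson}, to
show that the group of compactly supported homeomorphisms of $\mathbb R^n$ is
acyclic \cite{mather}. The automorphism group of an infinite Lebesgue space
\cite{hm} and the group of all homeomorphisms of a Cantor set \cite{st} are
acyclic too. For parallel results in bounded cohomology, see \cite{mm},
\cite{flm}, and \cite{andritsch}. These proofs place infinitely many disjoint
copies of a given set inside the space, which is impossible in the presence of
an invariant probability measure. The homology of topological full groups was
described by Li in terms of infinite loop spaces \cite{li}. The topological full
group $[[\f]]$ is never acyclic, since it maps onto $\Z$ \cite{gps}. As for the
group $[\f]$, we do not know of any computation of its homology in the
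literature, even for an odometer.

In this paper, we compute the homology of $[\f]$ in all degrees for every Cantor
minimal system with finitely many ergodic measures. This class contains all
uniquely ergodic systems and all minimal systems of finite rank \cite{bkms}. We
show that $[\f]$ is acyclic and that its cycles satisfy a linear isoperimetric
inequality whose constant depends only on the degree (Theorem \ref{Main}). It
follows that the real bounded cohomology of $[\f]$ vanishes (Corollary
\ref{Bounded}). In degrees one and two, the theorem says that $[\f]$ is simple
and that all its central extensions split (Corollary \ref{LowDegrees}). Thus, the
full group is a complete invariant of orbit equivalence for these systems, while
its homology is that of the trivial group. Thanks to the recent comparison
theorem of Glasner and Liu \cite{gl}, the proof works for minimal actions of all
countable amenable groups, free or not, with finitely many ergodic measures.
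Amenability cannot be dropped (Remark \ref{Surface}). We have not been able to
settle the case of infinitely many ergodic measures (Remark \ref{Infinite}).

Our proof extends to all degrees the method of Fathi \cite{fathi}, which was
adapted to Cantor systems in \cite{bm}. One replaces a cycle by homologous cycles
with smaller and smaller supports, and then cancels them all in an infinite
product. For this product to make sense, the cycles and the homologies must have
bounded norms, and their supports must fit in small {\it clopen} sets. The second
requirement is the main difficulty. Hyperfiniteness produces supports that are
open sets of small measure, and such sets can be dense. In Section
\ref{Section_Local}, we show that a cycle supported on an open set can be cut
into cycles that preserve sequences of disjoint clopen sets with diameters
tending to zero. In Section \ref{Section_Small}, we pack these sequences into a
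small clopen set. The infinite product is formed in Section
\ref{Section_Acyclicity}.

Several other ideas are borrowed. We use the acyclicity of binate groups
\cite{varadarajan}, \cite{berrick}. The Cartesian powers in Lemma
\ref{FiniteGroups} are suggested by the amplification trick for sofic groups
\cite{es}. Keeping track of the size of fillings goes back to the uniform boundary
condition of \cite{mm}; see also the vanishing moduli of \cite{mn}.

\section{Preliminaries}\label{Section_Preliminaries}

Let $X$ be a Cantor set with a compatible metric. We fix finite clopen partitions
$\cC_1,\cC_2,\ldots$ of $X$ such that $\cC_{j+1}$ refines $\cC_j$ and the
diameters of the atoms tend to zero.

Let a countable amenable group $\Lambda$ act minimally on $X$. The {\it full
group} $G=[\Lambda]$ consists of all homeomorphisms $g$ of $X$ such that
$g(x)\in\Lambda x$ for every $x$. When the action is generated by one
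homeomorphism $\f$, this is the group $[\f]$. We put
$\supp(g)=\{x: g(x)\neq x\}$; note that no closure is taken. The {\it local
subgroup} of an open set $U$ is
$$G_U=\{g\in G : \supp(g)\subseteq U\}.$$
A homeomorphism between two clopen sets which keeps every point in its orbit will
be called an {\it equivalence}.

{\it Unless stated otherwise, the action has finitely many ergodic invariant
probability measures $\mu_1,\ldots,\mu_r$.} These measures are non-atomic,
positive on non-empty open sets, $G$-invariant, and concentrated on disjoint
invariant Borel sets. For a Borel set $E$, put
$$\m(E)=(\mu_1(E),\ldots,\mu_r(E)).$$
An inequality between such vectors, strict or not, is required to hold in every
coordinate. The following theorem is due to Glasner and Weiss for $\Lambda=\Z$ and
to Glasner and Liu in general.

\begin{theorem}[\cite{gw}, \cite{gl}]\label{Comparison} If $A$ and $B$ are clopen
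sets with $\m(A)<\m(B)$, then $g(A)\subseteq B$ for some $g\in G$.
\end{theorem}

We will use it in the following form.

\begin{lemma}\label{Clopen} All sets below are assumed to be clopen.

(1) If $\m(A)=\m(B)$, then there is an equivalence $A\to B$. In particular, every
equivalence between two subsets of a set $E$ extends to an element of $G_E$.

(2) If $\m(A_1)+\ldots+\m(A_l)<\m(B)$, then $A_1,\ldots,A_l$ are equivalent to
pairwise disjoint subsets of $B$.

(3) Every non-empty set $A$ has a partition $A_1,\ldots,A_{16}$ such that
$\frac1{24}\m(A)<\m(A_a)<\frac1{12}\m(A)$ for all $a$.
\end{lemma}

{\it Proof.} (1) We repeat the back-and-forth argument of \cite{gw}. Assume that
the sets are non-empty and take $x\in A$ and $y\in B$ in one orbit. Choose a clopen
neighborhood $A'\subseteq A$ of $x$ of small diameter, and then a clopen
neighborhood $V\subseteq B$ of $y$ with $\m(V)<\m(A')$. Theorem \ref{Comparison}
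gives $g\in G$ with $g(A\setminus A')\subseteq B\setminus V$. The set
$B'=B\setminus g(A\setminus A')$ is a neighborhood of $y$, and $\m(B')=\m(A')$.
Continue with $A'$ and $B'$, interchanging their roles, and so on. The
neighborhoods can be made to shrink to $x$ and $y$. The maps obtained, together
with $x\mapsto y$, form an equivalence. To extend an equivalence inside $E$, apply
this to the complements of its domain and range.

(2) Apply Theorem \ref{Comparison} $l$ times.

(3) As the measures are non-atomic and mutually singular, $A$ has a Borel
partition into sets of measure $\frac1{16}\m(A)$. Approximate it by a clopen
partition with respect to $\mu_1+\ldots+\mu_r$. \hfill$\square$

\begin{definition} A {\it null family} is a family $\cP$ of pairwise disjoint
clopen sets such that, for every $\e>0$, only finitely many of them have diameter
greater than $\e$. Empty members are always discarded. The {\it block subgroup}
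$G(\cP)$ consists of all $g\in G$ which preserve every member of $\cP$ and fix
every point outside $\bigcup\cP$. We denote by $K(\cP)$ the set of points all of
whose neighborhoods meet infinitely many members of $\cP$.
\end{definition}

\begin{lemma}\label{Null} Let $\cP$ be a null family.

(1) The group $G(\cP)$ is the unrestricted direct product $\prod_{P\in\cP}G_P$.

(2) Conjugates and finite intersections of block subgroups are block subgroups.

(3) The set $K(\cP)$ is closed and nowhere dense. Each of its neighborhoods
contains all but finitely many members of $\cP$.

(4) There is a splitting $\cP=\cP'\sqcup\cP''$ with $K(\cP')=K(\cP'')=K(\cP)$.
\end{lemma}

{\it Proof.} (1) For any choice of $g_P\in G_P$, the finite products of these
elements converge uniformly, and so do their inverses. The limit is a
homeomorphism that equals $g_P$ on $P$ and fixes the remaining points.

(2) We have $gG(\cP)g^{-1}=G(g\cP)$, and $g\cP$ is null by uniform continuity. The
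intersection $G(\cP)\cap G(\cQ)$ is the block subgroup of the null family
$\{P\cap Q: P\in\cP,\ Q\in\cQ\}$.

(3) The closed set $K(\cP)$ lies in the boundary of the open set $\bigcup\cP$.
The second assertion follows from compactness.

(4) If $\cP$ is finite, there is nothing to prove. Otherwise, list the clopen sets
meeting $K(\cP)$ so that each of them occurs infinitely often. Every such set
contains infinitely many members of $\cP$. Going through the list, take two unused
members inside the current set, and put one in $\cP'$ and the other in $\cP''$.
Add all remaining members to $\cP'$. \hfill$\square$

\section{Uniformly acyclic groups}\label{Section_Uniform}

In this section, we collect the algebraic tools. All groups are regarded as
discrete, and homology is taken with trivial integer coefficients. We use the
normalized bar complex: $C_k(H)$ is the free abelian group on the symbols
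$[h_1|\ldots|h_k]$ with all $h_j\neq1$, and a symbol with an entry equal to $1$ is
zero. Let $\|z\|$ denote the sum of the absolute values of the coefficients of a
chain $z$. For a cycle $z$, set
$$\fl_H(z)=\inf\{\|w\| : w \mbox{ is a chain of }H,\ \partial w=z\}
\in\{0,1,\ldots,\infty\}.$$
The image of a chain $z$ under a homomorphism $\rho$ is denoted by $\rho(z)$. The
usual prism construction gives, for a $k$-cycle $z$ and $h\in H$,
\begin{equation}\label{Prism}
\fl_H(z-hzh^{-1})\leq (k+1)\|z\|.
\end{equation}

A group $H$ is {\it $n$-acyclic} if $H_k(H)=0$ for $1\leq k\leq n$. Every group is
$0$-acyclic. Recall that homology commutes with directed unions. The next
statements follow at once from the K\"unneth formula and the
Lyndon--Hochschild--Serre spectral sequence \cite{brown}.

\begin{proposition}\label{Standard} Let $n\geq1$.

(1) If $L_1,\ldots,L_s$ are $(n-1)$-acyclic, then the inclusions and projections
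identify $H_n(L_1\times\ldots\times L_s)$ with $\bigoplus_t H_n(L_t)$.
Consequently, if the $L_t$ are pairwise commuting subgroups of $H$ and
$\rho_t:\Gamma\to L_t$ are homomorphisms, then the pointwise product
$\rho_1\cdots\rho_s$ induces the sum of the maps
$(\rho_t)_*:H_n(\Gamma)\to H_n(H)$.

(2) If $N$ is an $(n-1)$-acyclic normal subgroup of $H$ and $H_n(H/N)=0$, then the
map $H_n(N)\to H_n(H)$ is onto.
\end{proposition}

We will also need the algebraic form of Mather's argument. Groups satisfying its
hypothesis are called binate, or pseudo-mitotic.

\begin{theorem}[\cite{varadarajan}, \cite{berrick}]\label{Binate} Suppose that for
every finitely generated subgroup $L$ of a group $Q$ there are a homomorphism
$\psi:L\to Q$ and $u\in Q$ such that $\psi(L)$ commutes with $L$ and
$u\psi(h)u^{-1}=h\psi(h)$ for all $h\in L$. Then $Q$ is acyclic.
\end{theorem}

The following lemma expresses the fact that chains of bounded norm have finitely
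many combinatorial types.

\begin{lemma}\label{Types} Let $k,p\geq1$.

(1) There are a finitely generated group $\Gamma$ and a $k$-cycle $\xi$ of $\Gamma$
such that every $k$-cycle of norm at most $p$ in any group $H$ equals $\rho(\xi)$
for some homomorphism $\rho:\Gamma\to H$.

(2) Let $z$ be a $k$-cycle of a group $L$. There are finitely many homomorphisms
$\theta_t:L\to L_t$ such that every $\theta_t(z)$ is a boundary and every
homomorphism $\rho:L\to H$ with $\fl_H(\rho(z))\leq p$ factors through one of them.
\end{lemma}

{\it Proof.} (1) Write a chain as a sum of at most $p$ symbols with signs. It is a
cycle if and only if the terms of its boundary can be sorted into terms with an
entry $1$ and pairs of equal symbols with opposite signs. A choice of signs and of
such a sorting is a finite system of group equations in the entries, and there are
finitely many choices. Each system presents a group with a distinguished cycle.
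Let $\Gamma$ be the free product of these groups and let $\xi$ be the sum of the
distinguished cycles. Given a cycle of $H$, define $\rho$ in the evident way on the
corresponding free factor and trivially on the other factors.

(2) In the same way, the equality $\partial w=\rho(z)$ with $\|w\|\leq p$ is
witnessed by one of finitely many systems of equations in the entries of $w$ and
the images of the entries of $z$. The group $L_t$ is obtained from $L$ by adding
the entries of $w$ as generators and the $t$-th system as relations.
\hfill$\square$

\begin{definition} A class of groups $\cF$ is {\it uniformly $n$-acyclic} if for
every $p$ there is $p'$ such that $\fl_H(z)\leq p'$ whenever $H\in\cF$,
$1\leq k\leq n$, and $z$ is a $k$-cycle of $H$ with $\|z\|\leq p$.
\end{definition}

\begin{remark}\label{Ultra} Fix a non-principal ultrafilter $\omega$ on
$\mathbb N$. The ultraproduct $\prod_\omega L_i$ is the group of sequences $(g_i)$,
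$g_i\in L_i$, modulo equality for $\omega$-almost all $i$. A chain of
$\prod_\omega L_i$ is the same thing as a sequence of chains of the groups $L_i$
with bounded norms, modulo equality for $\omega$-almost all $i$. This
identification commutes with $\partial$. Hence $\cF$ is uniformly $n$-acyclic if
and only if the ultraproduct of every sequence of groups from $\cF$ is $n$-acyclic.
\end{remark}

\begin{lemma}\label{Products} Let $\cF$ be uniformly $(n-1)$-acyclic, and let
$\cF^\Pi$ be the class of finite or countable direct products of groups from $\cF$.

(1) The class $\cF^\Pi$ is uniformly $(n-1)$-acyclic.

(2) For every $p$ there is $p'$ with the following property. Let $z$ be an
$n$-cycle of $H=\prod_jL_j$, $L_j\in\cF$, and let $z_j$ be its projections. If
$\|z\|\leq p$ and $\fl_{L_j}(z_j)\leq p$ for all $j$, then $\fl_H(z)\leq p'$.
\end{lemma}

{\it Proof.} Suppose that $1\leq k\leq n$ and that all groups of $\cF^\Pi$ are
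$(k-1)$-acyclic. We will prove (2) for $k$-cycles. If $k<n$, this gives the bound
required in (1) in degree $k$. So the lemma will follow by induction on $k$.

We first show that $z$ is a boundary. By Lemma \ref{Types}(2), the projection
$H\to L_j$ factors through $\theta_{t(j)}$, where $t(j)$ takes finitely many values.
Put $H^{(t)}=\prod_{t(j)=t}L_j$. The projection $H\to H^{(t)}$ factors through
$\theta_t$, and so it kills the class of $z$. Since $H$ is the product of finitely
many $(k-1)$-acyclic groups $H^{(t)}$, Proposition \ref{Standard}(1) shows that $z$
is a boundary.

To get a uniform bound, take any sequence of cycles $z^i$ of groups
$\Pi_i\in\cF^\Pi$ satisfying the hypothesis with the same $p$. By Lemma
\ref{Types}(1), $z^i=\rho_i(\xi)$. The image of $\xi$ under
$(\rho_i):\Gamma\to\prod_i\Pi_i$ is a boundary $\partial w$ by the previous
paragraph. Projecting $w$, we get $\fl_{\Pi_i}(z^i)\leq\|w\|$ for all $i$.
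\hfill$\square$

\begin{lemma}\label{Contraction} Let $\cF$ be uniformly $(n-1)$-acyclic.

(1) There is a constant $c$ such that every $H\in\cF$ admits homomorphisms
$T_k:C_k(H)\to C_{k+1}(H)$, $0\leq k<n$, with $\|T_kz\|\leq c\|z\|$, $T_0=0$, and
$\partial T_k+T_{k-1}\partial=id$ for $1\leq k<n$.

(2) There are a finitely generated group $\Gamma$ and an $n$-cycle $\xi$ of
$\Gamma$ such that every $n$-cycle $z$ of a group $H\in\cF$ is a sum of $\|z\|$
cycles of the form $\rho(\xi)$ with $\rho:\Gamma\to H$.
\end{lemma}

{\it Proof.} Suppose that $T_0,\ldots,T_{k-1}$ are constructed. For a basis symbol
$s$ of degree $k$, the chain $s-T_{k-1}\partial s$ is a cycle of uniformly bounded
norm. If $k<n$, let $T_ks$ be a filling of this cycle with the least norm. This
proves (1). An $n$-cycle $z$ equals $z-T_{n-1}\partial z$, so it is a sum of
$\|z\|$ cycles $\pm(s-T_{n-1}\partial s)$. It remains to apply Lemma
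\ref{Types}(1). \hfill$\square$

\section{Local subgroups}\label{Section_Local}

We will prove by induction that the local subgroups of clopen sets are uniformly
acyclic in every degree. Here and in the next section, we fix $n\geq1$ and assume
that
\begin{equation}\label{Hyp}
\mbox{the class of all groups $G_A$ with $A$ clopen is uniformly
$(n-1)$-acyclic.}
\end{equation}
This class includes the groups coming from all the actions described in Section
\ref{Section_Preliminaries}. Accordingly, whenever we take a sequence of sets
indexed by $i$, the action is allowed to depend on $i$. By Lemmas \ref{Null}(1) and
\ref{Products}(1), the class of all block subgroups is uniformly $(n-1)$-acyclic.

In this section, we reduce the homology of $G_U$, for an arbitrary open set $U$, to
that of block subgroups. We begin with a decomposition of elements of $G_U$. It
comes from cutting $U$ along two interlaced sequences of neighborhoods of
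$X\setminus U$.

\begin{lemma}\label{Interlacing} For every open set $U$ and every finite set
$S\subseteq G_U$, there are null families $\cP$ and $\cP'$ with union $U$ such that
$$S\subseteq\Big(\bigcap_{t\in S}tG(\cP)t^{-1}\Big)\,G(\cP').$$
\end{lemma}

{\it Proof.} We may assume that $S=S^{-1}$. The elements of $S$ fix the closed set
$K=X\setminus U$ pointwise. Hence we can successively choose clopen sets
$X=N_0\supseteq N_1\supseteq\ldots$ with intersection $K$ such that, for $k\geq1$,
$s\in S$, and $x\in N_k$, the point $s(x)$ lies in $N_{k-1}$ and in the same atom of
$\cC_k$ as $x$. Applying this to $s$ and $s^{-1}$, we obtain
\begin{equation}\label{Sandwich}
N_{k+1}\cap C\subseteq s(N_k\cap C)\subseteq N_{k-1}\cap C
\qquad(s\in S,\ C\in\cC_j,\ k\geq j).
\end{equation}
For $j\geq1$ and $C\in\cC_j$, set
$$V_{j,C}=N_{4j-2}\cap C,\qquad W_{j,C}=N_{4j}\cap C,\qquad
Y_{j,C}=(N_{4j-3}\setminus N_{4j-1})\cap C.$$
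Let $\cP$ consist of $X\setminus N_4$ and all sets $W_{j,C}\setminus N_{4j+4}$. Let
$\cP'$ consist of $X\setminus N_2$ and all sets $V_{j,C}\setminus N_{4j+2}$. Both are
null families with union $U$. An element of $G_U$ preserving all the sets $W_{j,C}$
belongs to $G(\cP)$, and one preserving all the sets $V_{j,C}$ belongs to $G(\cP')$.
The sets $Y_{j,C}$ form a third null family $\mathcal Y$ of subsets of $U$.

\medskip (1) $G(\mathcal Y)\subseteq tG(\cP)t^{-1}$ for every $t\in S$.
$\vartriangleleft$ By (\ref{Sandwich}), the set $tW_{j,C}$ lies between
$N_{4j+1}\cap C$ and $N_{4j-1}\cap C$. If $j'\leq j$, then $Y_{j',C'}$ misses
$N_{4j-1}$. If $j'>j$, then $Y_{j',C'}\subseteq N_{4j+1}\cap C'$, and $C'$ is
contained in $C$ or disjoint from it. So every member of $\mathcal Y$ is contained
in $tW_{j,C}$ or disjoint from it, and $G(\mathcal Y)$ preserves $tW_{j,C}$.
$\vartriangleright$

\medskip (2) $S\subseteq G(\mathcal Y)G(\cP')$. $\vartriangleleft$ Let $s\in S$. By
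(\ref{Sandwich}), the sets $V_{j,C}$ and $sV_{j,C}$ coincide outside $Y_{j,C}$.
Since they have the same measure $\m$, so do their intersections with $Y_{j,C}$. By
Lemmas \ref{Clopen}(1) and \ref{Null}(1), there is $h\in G(\mathcal Y)$ which maps
$V_{j,C}\cap Y_{j,C}$ onto $sV_{j,C}\cap Y_{j,C}$ for all $j$ and $C$. Every member
of $\mathcal Y$ other than $Y_{j,C}$ is contained in $V_{j,C}$ or disjoint from it.
Therefore $hV_{j,C}=sV_{j,C}$ for all $j$ and $C$, and $h^{-1}s\in G(\cP')$.
$\vartriangleright$

\medskip The lemma follows from (1) and (2). \hfill$\square$

\medskip The next lemma shows that such a decomposition controls homology.

\begin{lemma}\label{Cone} Let $\cH$ be a family of $(n-1)$-acyclic subgroups of a
group $L$ which is closed under conjugation and finite intersections. Suppose that
for every finite $S\subseteq L$ there are $J,J'\in\cH$ with
$S\subseteq(\bigcap_{t\in S}tJt^{-1})J'$. Then $L$ is $(n-1)$-acyclic, and $H_n(L)$
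is generated by the images of the groups $H_n(J)$, $J\in\cH$.
\end{lemma}

{\it Proof.} Let $\Omega$ be the disjoint union of the $L$-sets $L/J$, $J\in\cH$.
The modules $R_p=\Z[\Omega^{p+1}]$ with the simplicial boundary form a resolution
of $\Z$. So there is a spectral sequence
$E^1_{pq}=H_q(L,R_p)\Rightarrow H_{p+q}(L)$ \cite[Chapter VII]{brown}. By Shapiro's
lemma, $E^1_{pq}$ is a direct sum of the $q$-th homology groups of stabilizers of
tuples. These stabilizers belong to $\cH$, so $E^1_{pq}=0$ for $0<q<n$.
Consequently, the edge map
$$e:H_k(L)\to H_k\big((R_*)_L\big)$$
to the homology of the complex of coinvariants is injective for $k<n$. For $k=n$,
its kernel is the image of $E^1_{0n}=\bigoplus_JH_n(J)$. It suffices to prove that
$e=0$ for $k\geq1$.

Represent a class from $H_k(L)$ by a cycle $z$ of the homogeneous complex, i.e. by
a finite combination of $L$-orbits of tuples $(g_0,\ldots,g_k)\in L^{k+1}$. Let $S$
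be the finite set of all elements $g_a^{-1}g_b$ arising from these tuples. Take $J$
and $J'$ for this $S$, and let $o\in L/J$ and $o'\in L/J'$ be the trivial cosets.
The map $e$ is induced by
$$(g_0,\ldots,g_p)\mapsto(g_0o,\ldots,g_po),$$
because this is an equivariant augmentation-preserving chain map from the standard
free resolution to $R_*$. Denote the image of $z$ by $zo$.

Call a tuple $\sigma=(g_0,\ldots,g_p)$ {\it short} if all $g_a^{-1}g_b$ belong to
$S$. We claim that, for a short tuple, the $L$-orbit
$$c(\sigma)=L\cdot(g_ao',g_0o,\ldots,g_po)$$
does not depend on $a\in\{0,\ldots,p\}$. Indeed, we may assume that $g_0=1$, so that
every $g_b$ lies in $S$. Write $g_a=hh'$ with $h\in\bigcap_{t\in S}tJt^{-1}$ and
$h'\in J'$. Then $h$ fixes all the points $g_bo$ and sends $o'$ to $g_ao'$, which
proves the claim.

Thus $c$ is a linear map on the subcomplex spanned by the orbits of short tuples.
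Let $p\geq1$. To compute the face of $c(\sigma)$ which omits $g_bo$, choose
$a\neq b$. This gives $\partial c(\sigma)=\sigma o-c(\partial\sigma)$. Hence
$zo=\partial c(z)$. \hfill$\square$

\begin{proposition}\label{Open} Assume (\ref{Hyp}). For any sequence of open sets
$U_i$, the group $L=\prod_\omega G_{U_i}$ is $(n-1)$-acyclic. The group $H_n(L)$ is
generated by the images of the groups $H_n(\prod_\omega G(\cP_i))$, where the
$\cP_i$ are null families of subsets of $U_i$.
\end{proposition}

{\it Proof.} Let $\cH$ consist of all such subgroups $\prod_\omega G(\cP_i)$. They
are $(n-1)$-acyclic by Remark \ref{Ultra}. By Lemma \ref{Null}(2), $\cH$ is closed
under conjugation in $L$ and finite intersections. The remaining hypothesis of
Lemma \ref{Cone} follows by applying Lemma \ref{Interlacing} in every coordinate.
\hfill$\square$

\section{Cycles with small supports}\label{Section_Small}

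We keep the assumption (\ref{Hyp}). Our aim is to move a cycle of $G_A$, at a
bounded cost, into a clopen set whose measure is at most a quarter of that of $A$.
The first step is measure-theoretic.

For a non-empty clopen set $A$ and a Borel set $E\subseteq A$, put
$$|E|_A=\max_k\ \mu_k(E)/\mu_k(A).$$
Let $\overline G_A$ be the measurable full group of $A$. Its elements are the Borel
bijections between conull subsets of $A$ which keep every point in its orbit, taken
modulo null sets of $\mu_1+\ldots+\mu_r$. The formula
$d_A(g,h)=|\{x\in A:g(x)\neq h(x)\}|_A$ defines a bi-invariant metric on
$\overline G_A$.

\begin{lemma}\label{FiniteGroups} (1) The group $G_A$ is dense in $\overline G_A$.

(2) For any $g_1,\ldots,g_l\in G_A$ and $\e>0$, there are $f_1,\ldots,f_l$ in a
finite subgroup of $\overline G_A$ such that $d_A(g_j,f_j)<\e$ for all $j$.

(3) For every finite subgroup $F$ of $\overline G_A$ and every integer $M\geq1$,
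there are a homomorphism $\psi:F\to\overline G_A$ and $u\in\overline G_A$ such that
$\psi(F)$ commutes with $F$ and, for all $f\in F$,
$$d_A(\psi(f),1)\leq M\,d_A(f,1),\qquad
d_A(u\psi(f)u^{-1},f\psi(f))\leq 1/M.$$
\end{lemma}

{\it Proof.} (1) Let $g\in\overline G_A$. By regularity, there are disjoint compact
sets $K_1,\ldots,K_l\subseteq A$, covering $A$ up to a set of arbitrarily small
measure, such that $g$ agrees on $K_j$ with some $\lambda_j\in\Lambda$. The compact
sets $\lambda_jK_j\subseteq A$ are disjoint as well. Choose disjoint clopen
neighborhoods $B_j\subseteq A$ of the sets $K_j$ such that the sets $\lambda_jB_j$
are disjoint and lie in $A$. By Lemma \ref{Clopen}(1), some element of $G_A$ agrees
with $\lambda_j$ on $B_j$ for every $j$.

(2) By \cite{cfw}, the orbit relation of a countable amenable group is, off a null
set, an increasing union of Borel equivalence relations with finite classes.
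Restrict a sufficiently large one to $A$, and break its classes with more than $p$
points into singletons, where $p$ is large. We get a relation $R$ such that
$(x,g_j(x))\in R$ for all $j$ and all $x$ outside a set $E$ with $|E|_A<\e$. In
every $R$-class, extend the restriction of $g_j$ to $\{x:(x,g_j(x))\in R\}$ to a
permutation $f_j$ of the class. A Borel linear order on $X$ allows us to do this
measurably. The elements $f_j$ generate a finite group, because every direct power
of the symmetric group on $p$ points is locally finite.

(3) Up to a null set, $A$ is a finite disjoint union of $F$-invariant Borel sets of
the form $O\times T$. Here $O=F/F'$, the Borel set $T$ consists of points with
stabilizer $F'$ and meets every $F$-orbit at most once, and $(fF',x)$ stands for
$f(x)$. We define $\psi$ and $u$ on each of these sets separately.

Divide $T$ into $M|O|^{M-1}$ Borel sets with the same measure $\m$, and let $T'$ be
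one of them. Since the $\mu_k$ are ergodic and live on disjoint invariant sets, each
of these sets can be mapped onto $T'$, modulo null sets, by a Borel bijection that
keeps points in their orbits. In this way $O\times T$ is identified with the set of
tuples
$$(o_0,\ldots,o_{M-1};b;x),\qquad o_j\in O,\quad b\in\{0,\ldots,M-1\},\quad
x\in T'.$$
The group $F$ acts on $o_0$ only, and tuples with the same $x$ lie in one orbit.
Every $\mu_k$ is the product of a counting measure and $\mu_k|T'$.

Let $\psi(f)$ apply $f$ to $o_1,\ldots,o_b$ and leave the other coordinates
unchanged. Then $\psi$ is a homomorphism whose image commutes with $F$. If $f$ moves
a fraction $\delta$ of the points of $O$, then $\psi(f)$ moves at most a fraction
$M\delta$ of the tuples. This gives the first inequality. Set
$$u(o_0,\ldots,o_{M-1};b;x)=(o_1,\ldots,o_{M-1},o_0;\ b-1 \bmod M;\ x).$$
On tuples with $b\neq M-1$, both $u\psi(f)u^{-1}$ and $f\psi(f)$ apply $f$ to
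$o_0,\ldots,o_b$ and change nothing else. This gives the second inequality.
\hfill$\square$

\begin{lemma}\label{Quotient} Let $A_i$ be non-empty clopen sets, let
$\mathbf G=\prod_\omega G_{A_i}$, and let
$$\mathbf N=\{(g_i)\in\mathbf G : \lim\nolimits_\omega|\supp(g_i)|_{A_i}=0\}.$$
Then $\mathbf N$ is a normal subgroup and $\mathbf G/\mathbf N$ is acyclic.
\end{lemma}

{\it Proof.} Write $d_i=d_{A_i}$. Normality follows from the bi-invariance of $d_i$.
By Lemma \ref{FiniteGroups}(1), $Q=\mathbf G/\mathbf N$ is the group of all
sequences $(g_i)$, $g_i\in\overline G_{A_i}$, modulo those with
$\lim_\omega d_i(g_i,1)=0$. We check the hypothesis of Theorem \ref{Binate}.

Let $L$ be the image of a homomorphism $\pi:\Phi\to Q$, where $\Phi$ is a finitely
generated free group. By Lemma \ref{FiniteGroups}(2), $\pi$ is represented by
homomorphisms $\pi_i$ from $\Phi$ to finite subgroups $F_i$ of
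$\overline G_{A_i}$. Let $w_1,w_2,\ldots$ be a list of the elements of $\ker\pi$.
Let $M_i$ be the largest integer $M\in\{1,\ldots,i\}$ such that
$$d_i(\pi_i(w_k),1)\leq M^{-2}\quad\mbox{for all }k\leq M,$$
and put $M_i=1$ if there is none. Then $\lim_\omega M_i=\infty$. Take $\psi_i$ and
$u_i$ from Lemma \ref{FiniteGroups}(3) for $F_i$ and $M_i$. For every $k$, we have
$d_i(\psi_i\pi_i(w_k),1)\leq1/M_i$ for $\omega$-almost all $i$. Therefore the
homomorphism $(\psi_i\pi_i):\Phi\to Q$ descends to a homomorphism $\psi:L\to Q$.
Together with $u=(u_i)$, it has the required properties. \hfill$\square$

\medskip The second step is topological. The closure of the union of a null family
can have large measure even when the union has small measure, and conjugation does
not change this. We will therefore divide each family into a bounded number of
parts and move the parts separately.

\begin{lemma}\label{Packing} Let $\cP^1,\ldots,\cP^N$ be null families of subsets of
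a non-empty clopen set $A$ such that
$\sum_l\m(\bigcup\cP^l)\leq\frac1{24}\m(A)$. Then there are a non-empty clopen set
$B\subseteq A$ with $\m(B)\leq\frac14\m(A)$, splittings
$\cP^l=\cP^{l,1}\sqcup\ldots\sqcup\cP^{l,33}$, and elements $g^{l,a}\in G_A$ such
that the $33N$ sets $g^{l,a}(\bigcup\cP^{l,a})$ are pairwise disjoint and lie in
$B$.
\end{lemma}

{\it Proof.} Take the partition $A_1,\ldots,A_{16}$ from Lemma \ref{Clopen}(3). Set
$E=A_1\cup A_2$ and $B=E\cup A_3$. Since $\m(A_a)<\m(E)$, each $A_a$ is mapped into
$E$ by an element of $G_A$. All but finitely many members of $\cP^l$ are contained
in one of the sets $A_a$. So, apart from finitely many members, $\cP^l$ splits into
$16$ families, each of which can be moved into $E$. Move them there, and split each
of them in two by Lemma \ref{Null}(4).

We obtain null families $\cQ_1,\ldots,\cQ_{32N}$ of subsets of $E$. Put
$K_t=K(\cQ_t)$. Let $O_t\subseteq E$ be the union of the other half of the family
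that $\cQ_t$ came from. The open set $O_t$ is disjoint from $\bigcup\cQ_t$, and its
closure contains $K_t$. The set $K=\bigcup_tK_t$ is closed and nowhere dense.

\medskip (1) There are pairwise disjoint non-empty clopen sets
$R_{t,j,C}\subseteq(O_t\cap C)\setminus K$, indexed by the triples such that
$C\in\cC_j$ meets $K_t$. $\vartriangleleft$ Enumerate the triples and choose the
sets one at a time. The union $R$ of the sets already chosen is clopen and misses
$K$. So $C\setminus R$ is a neighborhood of a point of $K_t$. It meets $O_t$ in a
non-empty open set, which is not contained in $K$. $\vartriangleright$

\medskip (2) For every $t$, some $h_t\in G_E$ maps all but finitely many members of
$\cQ_t$ into $\bigcup_{j,C}R_{t,j,C}$. $\vartriangleleft$ We may assume that
$\cQ_t=\{Q_1,Q_2,\ldots\}$ is infinite. Using Lemma \ref{Null}(3), choose
$b_1<b_2<\ldots$ such that every $Q_b$ with $b\geq b_j$ lies in an atom of $\cC_j$
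meeting $K_t$, and
$$\sum_{b\geq b_j}\m(Q_b)<\m(R_{t,j,C})$$
for each such atom $C$. Let $Z_{j,C}$ be the union of the sets $Q_b\subseteq C$ with
$b_j\leq b<b_{j+1}$. The clopen sets $Z_{j,C}\cup R_{t,j,C}\subseteq C$ form a null
family. By Lemmas \ref{Clopen} and \ref{Null}(1), its block subgroup contains an
element that maps every $Z_{j,C}$ into $R_{t,j,C}$. $\vartriangleright$

\medskip Composing the first moves with the elements $h_t$, we obtain $32$
subfamilies of each $\cP^l$ which are sent to pairwise disjoint subsets of $E$.
They contain all but finitely many members of $\cP^l$. Let $\cP^{l,33}$ consist of
the remaining members. The sets $\bigcup\cP^{l,33}$ are clopen, and the sum of their
measures is less than $\m(A_3)$. By Lemma \ref{Clopen}, elements of $G_A$ send them
to pairwise disjoint subsets of $A_3$. \hfill$\square$

\medskip Now fix a group $\Gamma$ and an $n$-cycle $\xi$ given by Lemma
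\ref{Contraction}(2) for the class of all block subgroups. Note that $G_A$ is a
block subgroup for every clopen $A$.

\begin{proposition}\label{Shrinking} Assume (\ref{Hyp}). There is a constant $c$
with the following property. For every non-empty clopen set $A$ and every
homomorphism $\rho:\Gamma\to G_A$, there are a non-empty clopen set $B\subseteq A$
and a homomorphism $\sigma:\Gamma\to G_B$ such that
$$\m(B)\leq\tfrac14\m(A),\qquad \fl_{G_A}(\rho(\xi)-\sigma(\xi))\leq c.$$
\end{proposition}

{\it Proof.} Suppose not. For every $i$, choose a pair $(A_i,\rho_i)$ for which the
statement fails with $c=i$. Let $\mathbf G$ and $\mathbf N$ be as in Lemma
\ref{Quotient}. For a sequence of homomorphisms $\tau_i:\Gamma\to G_{A_i}$, denote
by $\langle\tau_i\rangle\in H_n(\mathbf G)$ the class of the cycle $(\tau_i(\xi))$.

The group $\mathbf N$ is the directed union of the groups $\prod_\omega G_{U_i}$,
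where the sets $U_i\subseteq A_i$ are open and $\lim_\omega|U_i|_{A_i}=0$. By
Proposition \ref{Open}, $\mathbf N$ is $(n-1)$-acyclic. By Lemma \ref{Quotient} and
Proposition \ref{Standard}(2), the class $\langle\rho_i\rangle$ comes from
$\mathbf N$, and hence from one of the groups $\prod_\omega G_{U_i}$. Using
Proposition \ref{Open} again, we write it as a finite sum of classes coming from
ultraproducts of block subgroups of the groups $G_{U_i}$. Applying Lemma
\ref{Contraction}(2) in every coordinate, we get
$$\langle\rho_i\rangle=\sum_{l=1}^N\langle\rho_i^l\rangle,\qquad
\rho_i^l:\Gamma\to G(\cP_i^l),$$
where the $\cP_i^l$ are null families of subsets of $U_i$ and $N$ does not depend on
$i$.

For $\omega$-almost all $i$, we have $N|U_i|_{A_i}\leq\frac1{24}$. For these $i$,
take $B_i$, $\cP_i^{l,a}$, and $g_i^{l,a}$ from Lemma \ref{Packing}. Let
$\rho_i^{l,a}$ be the projection of $\rho_i^l$ to $G(\cP_i^{l,a})$, and let
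$\sigma_i^{l,a}$ be its conjugate by $g_i^{l,a}$. The homomorphisms
$\sigma_i^{l,a}$ take values in block subgroups supported on disjoint subsets of
$B_i$. So their product is a homomorphism $\sigma_i:\Gamma\to G_{B_i}$.
Ultraproducts of block subgroups are $(n-1)$-acyclic, and inner automorphisms act
trivially on homology. Two applications of Proposition \ref{Standard}(1) give
$$\langle\rho_i\rangle=\sum_{l,a}\langle\rho_i^{l,a}\rangle
=\sum_{l,a}\langle\sigma_i^{l,a}\rangle=\langle\sigma_i\rangle.$$
By Remark \ref{Ultra}, the numbers $\fl_{G_{A_i}}(\rho_i(\xi)-\sigma_i(\xi))$ are
bounded on an infinite set of indices. This contradicts the choice of
$(A_i,\rho_i)$. \hfill$\square$

\section{Acyclicity and bounded cohomology}\label{Section_Acyclicity}

We can now prove the main result. The grouping of odd and even terms in its proof
is Fathi's \cite{fathi}; compare \cite[Section 4]{bm}.

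\begin{theorem}\label{Main} For every $n\geq1$, there is a constant $c_n$ with the
following property. Let a countable amenable group act minimally on a Cantor set
$X$ with finitely many ergodic invariant probability measures, let $G$ be the full
group of the action, and let $U\subseteq X$ be open. Then every integral $n$-cycle
$z$ of $G_U$ is the boundary of an integral chain $w$ of $G_U$ with
$\|w\|\leq c_n\|z\|$.

In particular, $G$ is acyclic. For a Cantor minimal system $(X,\f)$ with finitely
many ergodic measures, $H_n([\f],\Z)=0$ for all $n\geq1$.
\end{theorem}

{\it Proof.} We first show that (\ref{Hyp}) holds for all $n$. It is trivial for
$n=1$. Assume it for some $n$, and let $\Gamma$, $\xi$, and $c$ be as in Proposition
\ref{Shrinking}. By the choice of $\Gamma$ and $\xi$, it suffices to bound
$\fl_{G_A}(\rho(\xi))$ for all non-empty clopen sets $A$ and all homomorphisms
$\rho:\Gamma\to G_A$. Below, `bounded' means bounded by a constant depending only
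on $n$.

Iterating Proposition \ref{Shrinking}, we obtain clopen sets
$A=B_0\supseteq B_1\supseteq\ldots$ and homomorphisms $\sigma_j:\Gamma\to G_{B_j}$
such that $\sigma_0=\rho$ and
\begin{equation}\label{Sequence}
\m(B_j)\leq4^{-j}\m(A),\qquad
\fl_{G_{B_j}}(\sigma_j(\xi)-\sigma_{j+1}(\xi))\leq c.
\end{equation}
Take a point $x_0\in A$ and disjoint non-empty clopen sets
$E_1,E_2,\ldots\subseteq A$ converging to $x_0$, with $\m(E_1)>\frac13\m(A)$. Choose
$1=j_1<j_2<\ldots$ so that $\sum_{j\geq j_k}\m(B_j)<\m(E_k)$. By Lemma
\ref{Clopen}(2), there are equivalences $f_j:B_j\to P_j$, $j\geq1$, such that the
sets $P_j$ are disjoint and $P_j\subseteq E_k$ for $j_k\leq j<j_{k+1}$. In
particular, the sets $P_j$ converge to $x_0$. Put
$$\tau_j=f_j\sigma_jf_j^{-1}:\Gamma\to G_{P_j},\qquad z_j=\tau_j(\xi).$$

By Lemma \ref{Clopen}(1), the homomorphisms $f_j\sigma_{j+1}f_j^{-1}$ and
$\tau_{j+1}$ are conjugate in $G_{P_j\cup P_{j+1}}$, and $\sigma_1$ and $\tau_1$ are
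conjugate in $G_A$. With $c'=c+(n+1)\|\xi\|$, it follows from (\ref{Sequence}) and
(\ref{Prism}) that
\begin{equation}\label{Steps}
\fl_{G_{P_j\cup P_{j+1}}}(z_j-z_{j+1})\leq c',\qquad
\fl_{G_A}(\rho(\xi)-z_1)\leq c'.
\end{equation}

Since $\{P_j\}$ is a null family, the infinite products
$$\tau_{odd}=\tau_1\tau_3\tau_5\cdots,\qquad
\tau_{even}=\tau_2\tau_4\tau_6\cdots$$
are homomorphisms from $\Gamma$ to $G_A$. The cycle
$y=\tau_{odd}(\xi)-\tau_{even}(\xi)$ has norm at most $2\|\xi\|$. Consider the
following two block subgroups of $G_A$:
$$\Pi=G_{P_1\cup P_2}\times G_{P_3\cup P_4}\times\ldots,\qquad
\Pi'=G_{P_1}\times G_{P_2\cup P_3}\times G_{P_4\cup P_5}\times\ldots$$
The projections of $y$ to the factors of $\Pi$ are $z_1-z_2,\ z_3-z_4,\ldots$ The
projections of $y-z_1$ to the factors of $\Pi'$ are $0,\ z_3-z_2,\ z_5-z_4,\ldots$
By (\ref{Steps}) and Lemma \ref{Products}(2), both $\fl_\Pi(y)$ and
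$\fl_{\Pi'}(y-z_1)$ are bounded. Hence $\fl_{G_A}(z_1)$ is bounded, and so is
$\fl_{G_A}(\rho(\xi))$. This completes the induction.

Now Proposition \ref{Open} holds for every $n$. By Remark \ref{Ultra}, the class of
all groups $G_U$ with $U$ open is uniformly $n$-acyclic for every $n$. Apply Lemma
\ref{Contraction}(1) to this class, with $n+1$ in place of $n$, and put $w=T_nz$.
\hfill$\square$

\medskip In the first two corollaries, $G$ is as in Theorem \ref{Main}.

\begin{corollary}\label{Bounded} The bounded cohomology $H^n_b(G_U,\mathbb R)$
vanishes for every open set $U$ and every $n\geq1$. In particular,
$H_b^n(G,\mathbb R)=0$.
\end{corollary}

{\it Proof.} Bounded cohomology can be computed with normalized cochains. Take the
operators $T_k$ from Lemma \ref{Contraction}(1). If $\beta$ is a bounded
$n$-cocycle, then
$\beta=\beta\circ(\partial T_n+T_{n-1}\partial)=(\beta\circ T_{n-1})\circ\partial$,
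and the cochain $\beta\circ T_{n-1}$ is bounded. \hfill$\square$

\begin{corollary} For every closed set $K\subseteq X$, the pointwise stabilizer of
$K$ in $G$ and its group of germs along $K$ are acyclic.
\end{corollary}

{\it Proof.} The stabilizer is $G_{X\setminus K}$. The group of germs is its
quotient by the directed union of the acyclic groups $G_A$, where $A$ is clopen and
disjoint from $K$. A quotient by an acyclic normal subgroup has the same homology as
the original group. \hfill$\square$

\begin{corollary}\label{LowDegrees} Let $(X,\f)$ be a Cantor minimal system with
finitely many ergodic measures. Then $[\f]=D([\f])$ is a simple group, and every
central extension of $[\f]$ splits.
\end{corollary}

{\it Proof.} The equality means that $H_1([\f])=0$, and $D([\f])$ is simple by
\cite[Theorem 3.4]{bm}. By the universal coefficient theorem, $H^2([\f],C)=0$ for
every abelian group $C$ with trivial action. \hfill$\square$

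\begin{remark}\label{Surface} Amenability was used only through the existence of an
invariant measure, Theorem \ref{Comparison}, and the hyperfiniteness in Lemma
\ref{FiniteGroups}(2). The last condition cannot be omitted. Let $\Lambda$ be the
fundamental group of a closed orientable surface of genus at least two, acting by
translations on its profinite completion $X$. This action is free and minimal, and
the Haar measure $\mu$ is its only invariant probability measure. The conclusion of
Theorem \ref{Comparison} holds by counting cosets. For $g\in[\Lambda]$, define
$\lambda(g,x)\in\Lambda$ by $g^{-1}(x)=\lambda(g,x)^{-1}x$, so that
$\lambda(hg,x)=\lambda(h,x)\lambda(g,h^{-1}(x))$. The signed area of hyperbolic
triangles gives a bounded homogeneous $2$-cocycle $\beta$ on $\Lambda$ which is
non-zero in $H^2(\Lambda,\mathbb R)$. The usual induction formula
$$\widehat\beta(g_0,g_1,g_2)=\int_X
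\beta\big(\lambda(g_0,x),\lambda(g_1,x),\lambda(g_2,x)\big)\,d\mu(x)$$
defines a bounded homogeneous cocycle on $[\Lambda]$ which restricts to $\beta$.
Hence $H_2([\Lambda])\neq0$ and $H^2_b([\Lambda],\mathbb R)\neq0$.
\end{remark}

\begin{remark}\label{Infinite} We do not know whether $[\f]$ is acyclic for every
minimal homeomorphism $\f$. The finiteness of the set of ergodic measures is
essential in our proofs of Lemmas \ref{FiniteGroups} and \ref{Packing}. In both
places, a sequence of sets that need not be clopen has measure tending to zero for
each invariant measure, and we need this convergence to be uniform over the
measures.
\end{remark}

\end{document}
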